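\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\X}{\bar{X}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\supp}{supp}

\title{Limits of stabilizers and simplicity of covariant representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

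\begin{document}

\begin{abstract}
A theorem of Kalantar and Scarparo asserts that the representation of a minimal action on the orbit of a point generates a simple $C^*$-algebra if and only if the group of germs at that point is amenable. We give a short proof of the ``if'' part, which uses neither boundaries nor groupoids and holds for all discrete groups. We show that the ``only if'' part is false, and replace amenability by a condition which is both necessary and sufficient. The same method gives their uniqueness theorem for boundary maps without any countability assumption.
\end{abstract}

\maketitle

\section{Introduction}

Boundary theory has become a standard way of proving that $C^*$-algebras of groups and group actions are simple (see, e.g., \cite{BKKO}, \cite{KS20}, \cite{KKLRU}). In \cite{KS21}, Kalantar and Scarparo applied it to a minimal action of a countable group $\G$ on a locally compact space $X$. Each point $x\in X$ gives a covariant representation $(\la_{\G/\G_x},\rho_x)$ on $\ell^2(\G x)$, where $\G$ permutes the basis and $C_0(X)$ acts diagonally. Their main result on these representations, \cite[Theorem 5.6]{KS21}, asserts that $C^*_{\la_{\G/\G_x}\times\rho_x}(\G,X)$ is simple exactly when the group of germs $\G_x/\G_x^0$ is amenable.

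Our first aim is an elementary proof of the implication which produces simple $C^*$-algebras. Here and below, $\G$ may be uncountable.

\begin{theorem*}[Theorem~\ref{thm:main}]
Let $X$ be a minimal locally compact $\G$-space and $x\in X$. If $\G_x/\G_x^0$ is amenable, then $C^*_{\la_{\G/\G_x}\times\rho_x}(\G,X)$ is simple.
\end{theorem*}

As in \cite{KS21}, we find a subgroup $\G_x^0\leq\La\leq\G_x$ whose representation generates a simple $C^*$-algebra, and then use amenability to pass from $\La$ to $\G_x$. The work lies in the first step. In \cite{KS21} it requires Hamana's equivariant injective envelope, a generalized Furstenberg boundary for non-compact spaces, and existence, extension, support and uniqueness results for boundary maps. We instead take for $\La$ a limit of stabilizers of points near $x$, and obtain simplicity from one norm inequality, proved with one bump function.

The opposite implication cannot be given a simpler proof, because it is false. The faulty step in \cite{KS21} is identified in Remark~\ref{rem:gap}.

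\begin{theorem*}[Theorem~\ref{thm:counter}]
There are a minimal action of a countable group $\G$ on the Cantor set $X$ and a point $x\in X$ such that $C^*_{\la_{\G/\G_x}\times\rho_x}(\G,X)$ is simple and $\G_x/\G_x^0\simeq \mathrm{SL}_2(\Z)$.
\end{theorem*}

What simplicity detects is amenability of the action of $\G_x$ on generic points close to $x$. For countable groups, the corrected characterization reads as follows.

\begin{theorem*}[Theorem~\ref{thm:char}]
Let $X$ be a minimal locally compact $\G$-space and $x,z\in X$, with $\G_z=\G_z^0$. Then $C^*_{\la_{\G/\G_x}\times\rho_x}(\G,X)$ is simple if and only if the orbit $\G z$ carries a $\G_x$-invariant mean which gives full mass to every neighborhood of $x$.
\end{theorem*}

It follows that the original equivalence does hold for topologically free actions, and for real-analytic actions on connected manifolds (Corollary~\ref{cor:qa}). In Theorem~\ref{thm:uniq} we also recover, in full and for arbitrary $\G$, the uniqueness theorem for boundary maps \cite[Theorem 4.8]{KS21}, although simplicity no longer depends on it. The results of \cite{KS21} on faithfulness and on reduced crossed products are not treated here.

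Several of our ingredients have a history. Compressing by a bump function is the classical device for topologically free actions, as in Archbold and Spielberg \cite{AS}. Limits of generic stabilizers appear in the work of Glasner and Weiss \cite{GW}. Flores and Gondek \cite[Lemma 2.2]{FG} record, as known to experts, an argument with limits of stabilizers which gives $\la_{\G/\G_x}\prec\la_{\G/\G_y}$ for all $y\in X$ when $\G_x/\G_x^0$ is amenable. The compression lets us run such an argument in an arbitrary quotient, and this is what yields simplicity.

Other approaches go through the possibly non-Hausdorff groupoid of germs. They rest on the essential $C^*$-algebras of Kwa\'sniewski and Meyer \cite{KM} (see \cite[Remark 5.3]{KS21}), or on the work of Kennedy, Kim, Li, Raum and Ursu \cite{KKLRU}. Christensen and Neshveyev \cite{CN2} describe the maximal ideals of general \'etale groupoid $C^*$-algebras. None of these theories is needed below.

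Section 2 fixes notation and recalls standard facts. Section 3 contains the proof of simplicity. Section 4 gives the counterexample and the corrected characterization, and Section 5 deals with boundary maps. Results of \cite{KS21} are numbered as in its revised arXiv version.

\section{Preliminaries}

\subsection{Topological dynamics}
Let $\G$ be a discrete group acting by homeomorphisms on a non-empty locally compact Hausdorff space $X$. The action is \emph{minimal} if all orbits are dense. We write $X^g$ for the set of points fixed by $g\in\G$, and $\G_x$ for the stabilizer of $x\in X$. The elements $g$ with $x\in\interior X^g$ form a normal subgroup $\G_x^0$ of $\G_x$.

For $g\in\G$ and a finite set $F\subset\G$, put
\[
D_g:=\interior X^g\cup(X\setminus X^g),\qquad D_F:=\bigcap_{g\in F}D_g .
\]
The complement of $D_g$ is the boundary of a closed set. Hence $D_g$ and $D_F$ are open and dense.

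\subsection{Covariant representations}
Let $\cA$ be the $*$-algebra of finite sums $\sum_g f_gu_g$, where $f_g\in C_0(X)$, with
\[
(fu_g)(f'u_k)=f\,(f'\circ g^{-1})\,u_{gk},\qquad (fu_g)^*=(\bar f\circ g)\,u_{g^{-1}} .
\]
We identify $f$ with $fu_e$. By a \emph{representation} we mean a $*$-homomorphism $\sigma$ from $\cA$ into a $C^*$-algebra, and $C^*_\sigma=C^*_\sigma(\G,X)$ is the closure of its range. A covariant representation $(\pi,\rho)$ of $(\G,X)$ gives the representation $\pi\times\rho\colon fu_g\mapsto\rho(f)\pi(g)$. We write $\tau\prec\sigma$ if $\|\tau(a)\|\leq\|\sigma(a)\|$ for all $a\in\cA$. In that case $C^*_\tau$ is a quotient of $C^*_\sigma$.

We call $\sigma$ \emph{germinal} if $\sigma(fu_g)=\sigma(f)$ whenever $\supp f\subset X^g$. For $\sigma=\pi\times\rho$ this is, after taking adjoints, the definition in \cite{KS21}.

For $x\in X$ and $\La\leq\G_x$, the representation $\sigma_{x,\La}:=\la_{\G/\La}\times\rho_x$ on $\ell^2(\G/\La)$ is given by
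\[
\sigma_{x,\La}(fu_g)\delta_{k\La}=f(gkx)\,\delta_{gk\La}.
\]
The vector $\delta_\La$ is cyclic, and $\omega_{x,\La}(a):=\langle\sigma_{x,\La}(a)\delta_\La,\delta_\La\rangle$ satisfies
\begin{equation}\label{eq:omega}
\omega_{x,\La}(fu_g)=f(x)\one_\La(g).
\end{equation}
When $\La=\G_x$ we write $\sigma_x$ and $\omega_x$. Thus the algebra in the introduction is $C^*_{\sigma_x}$.

If $\G_x^0\leq\La\leq\G_x$, then $\sigma_{x,\La}$ is germinal. Indeed, let $\supp f\subset X^g$. Then $f\circ g=f$. Moreover, $f(kx)\neq0$ forces $kx\in\interior X^g$, so that $k^{-1}gk\in\G_x^0$ and $gk\La=k\La$.

\begin{lemma}\label{lem:std}
Let $\sigma$ be a non-zero representation.
\begin{enumerate}
\item[(i)] If $X$ is minimal, then $\sigma$ is isometric on $C_0(X)$.
\item[(ii)] If $|\omega_{x,\La}(a)|\leq\|\sigma(a)\|$ for all $a\in\cA$, then $\sigma_{x,\La}\prec\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
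(i). The $C^*$-identity gives $\|\sigma(f)\|=\|\sigma(fu_g)\|=\|\sigma(f\circ g)\|$. So the kernel of $\sigma|_{C_0(X)}$ is a proper invariant closed ideal, which is zero by minimality.

(ii). The functional $\omega_{x,\La}$ induces a positive functional on $C^*_\sigma$. Therefore $\omega_{x,\La}(b^*a^*ab)\leq\|\sigma(a)\|^2\omega_{x,\La}(b^*b)$ for $a,b\in\cA$. As $\delta_\La$ is cyclic, the claim follows.
\end{proof}

\subsection{Invariant means}
Let a group $H$ act on a non-empty set $S$. A \emph{mean} on $S$ is a state on $\ell^\infty(S)$. An invariant mean exists if $H$ acts through an amenable quotient. A subgroup $\La\leq H$ is \emph{co-amenable} if $H/\La$ has an invariant mean.

We use the following classical fact of Day and Reiter. Given an invariant mean $m$, there is a net of non-negative unit vectors $\xi_i\in\ell^2(S)$ such that
\begin{equation}\label{eq:day}
\xi_i^2\to m\ \text{ weak*},\qquad \|g\xi_i-\xi_i\|_2\to0\quad\text{for all }g\in H.
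\end{equation}
To recall the argument, fix a finite set $E\subset H$, and let $\mu$ range over the probability vectors in a convex weak* neighborhood of $m$. The tuples $(g\mu-\mu)_{g\in E}$ form a convex subset of $\ell^1(S)^E$ with $0$ in its weak closure, hence in its norm closure. Now use $\|\sqrt{g\mu}-\sqrt\mu\|_2^2\leq\|g\mu-\mu\|_1$.

\section{Simplicity of $C^*$-algebras of orbit representations}

\begin{definition}
A subgroup $\La\leq\G$ is a \emph{limit stabilizer} at $x\in X$ if there is a net $y_i\to x$ such that, for each $g\in\G$, we have $y_i\in D_g$ eventually and $\one_{\G_{y_i}}(g)\to\one_\La(g)$.
\end{definition}

Every point $x$ has a limit stabilizer. Indeed, choose $y_{U,F}\in U\cap D_F$ for each open neighborhood $U$ of $x$ and each finite $F\subset\G$. Pass to a subnet along which the stabilizers converge in the compact space $\{0,1\}^\G$, and note that a limit of subgroups is a subgroup. Since $\interior X^g$ and $X\setminus X^g$ are open, every limit stabilizer at $x$ satisfies
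\[
\G_x^0\leq\La\leq\G_x .
\]

\begin{lemma}\label{lem:cut}
Let $\sigma$ be a germinal representation, $a=\sum_{g\in F}f_gu_g\in\cA$ and $y\in D_F$. Then there are $h,c\in C_0(X)$ such that
\[
0\leq h\leq1,\qquad h(y)=1,\qquad \sigma(hah)=\sigma(c),\qquad c(y)=\omega_y(a).
\]
\end{lemma}
\begin{proof}
Since $y\in D_F$, it has an open neighborhood $U$ with $U\subset X^g$ for $g\in F\cap\G_y$, and $gU\cap U=\emptyset$ for $g\in F\setminus\G_y$. Take $h$ supported in $U$ with $0\leq h\leq 1=h(y)$. Then $h(f_gu_g)h$ equals $h^2f_gu_g$ in the first case and $0$ in the second. As $\sigma$ is germinal, we can take $c:=h^2\sum_{g\in F\cap\G_y}f_g$.
\end{proof}

The next result takes the place of \cite[Proposition 5.1]{KS21}.

\begin{proposition}\label{prop:min}
Let $X$ be a minimal locally compact $\G$-space and $\La$ a limit stabilizer at $x\in X$. Then $\sigma_{x,\La}\prec\sigma$ for every non-zero germinal representation $\sigma$, and $C^*_{\sigma_{x,\La}}$ is simple.
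\end{proposition}
\begin{proof}
Let $a=\sum_{g\in F}f_gu_g$. For every $y\in D_F$, Lemmas~\ref{lem:cut} and~\ref{lem:std}(i) give
\[
|\omega_y(a)|=|c(y)|\leq\|\sigma(c)\|=\|\sigma(hah)\|\leq\|\sigma(a)\|.
\]
A net $(y_i)$ defining $\La$ is eventually in $D_F$, and $\omega_{y_i}(a)\to\omega_{x,\La}(a)$ by \eqref{eq:omega}. Hence $|\omega_{x,\La}(a)|\leq\|\sigma(a)\|$, and $\sigma_{x,\La}\prec\sigma$ by Lemma~\ref{lem:std}(ii).

Let $q$ be the quotient map of $C^*_{\sigma_{x,\La}}$ by a proper closed ideal. Then $q\circ\sigma_{x,\La}$ is non-zero and germinal, so $\sigma_{x,\La}\prec q\circ\sigma_{x,\La}$. Thus $q$ is isometric and the ideal is zero.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a minimal locally compact $\G$-space and $x\in X$. If $\G_x/\G_x^0$ is amenable, then $C^*_{\sigma_x}$ is simple.
\end{theorem}
\begin{proof}
Let $\La$ be a limit stabilizer at $x$. It contains the normal subgroup $\G_x^0$ of $\G_x$, so $\G_x$ acts on $\G_x/\La$ through an amenable quotient. By \eqref{eq:day}, there is an almost $\G_x$-invariant net of unit vectors $\xi_i\in\ell^2(\G_x/\La)\subset\ell^2(\G/\La)$. Each $g\notin\G_x$ moves the set $\G_x/\La$ off itself, so for all $f\in C_0(X)$ and $g\in\G$,
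\[
\langle\sigma_{x,\La}(fu_g)\xi_i,\xi_i\rangle=f(x)\langle\la_{\G/\La}(g)\xi_i,\xi_i\rangle\longrightarrow f(x)\one_{\G_x}(g)=\omega_x(fu_g).
\]
By Lemma~\ref{lem:std}(ii), $\sigma_x\prec\sigma_{x,\La}$. So $C^*_{\sigma_x}$ is a non-zero quotient of $C^*_{\sigma_{x,\La}}$, which is simple by Proposition~\ref{prop:min}.
\end{proof}

\section{The converse implication}

Proposition~\ref{prop:min} shows that $C^*_{\sigma_x}$ is simple whenever $\G_x$ is itself a limit stabilizer at $x$. This can happen with a non-amenable group of germs. Our construction borrows the use of finite quotients accumulating at a point from Higson, Lafforgue and Skandalis \cite{HLS}, and the homeomorphisms are the directed tree automorphisms familiar from the theory of branch groups.

\begin{theorem}\label{thm:counter}
There are a minimal action of a countable group $\G$ on the Cantor set $X$ and a point $x\in X$ such that $C^*_{\sigma_x}$ is simple and $\G_x/\G_x^0$ is isomorphic to the non-amenable group $\mathrm{SL}_2(\Z)$.
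\end{theorem}
\begin{proof}
Let $G:=\mathrm{SL}_2(\Z)$ and $Q_n:=\mathrm{SL}_2(\Z/2^n\Z)$. Let $X:=\prod_{n\geq1}Q_n$, and let $x$ be its neutral element. The countable dense subgroup $L:=\bigoplus_nQ_n$ acts minimally on $X$ by left translations.

Let $V_n$ be the set of sequences whose first non-trivial coordinate is the $n$-th. These non-empty clopen sets partition $X\setminus\{x\}$, and the sets $\{x\}\cup\bigcup_{n\geq N}V_n$ form a neighborhood basis at $x$. Let $g\in G$ act as follows:
\begin{itemize}
\item it fixes $x$, and it fixes $V_n$ pointwise for odd $n$;
\item on $V_n$ with $n$ even, it multiplies the $(n+1)$-th coordinate on the left by the image of $g$ in $Q_{n+1}$.
\end{itemize}
Each $g$ preserves every $V_n$ and agrees on it with an element of $L$. In particular, $G$ acts by homeomorphisms. An element $g\neq e$ has non-trivial image in $Q_{n+1}$ for all large $n$, so it fixes no neighborhood of $x$ pointwise. Let $\G$ be the group of homeomorphisms generated by $L$ and $G$. It is countable, it acts minimally, and $G\cap\G_x^0=\{e\}$.

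We claim that every $\gamma\in\G$ agrees near $x$ with some $\ell g$, where $\ell\in L$ and $g\in G$. This property holds for the identity, and is preserved by left multiplication by $L$. It is also preserved by left multiplication by $k\in G$. This is clear if $\ell=e$. Otherwise $\ell gx\neq x$, so $k$ agrees near $\ell gx$ with some $\ell'\in L$, and $k\gamma$ agrees near $x$ with $\ell'\ell g$. The claim follows.

If $\gamma\in\G_x$, then necessarily $\ell=e$. Hence $\G_x=G\,\G_x^0$ and $\G_x/\G_x^0\simeq G$.

Finally, $x$ lies in the closure of the open set $W:=\bigcup_{n\text{ odd}}V_n$. So we can construct a limit stabilizer $\La$ at $x$ from points $y_{U,F}\in U\cap W\cap D_F$. These points are fixed by $G$. Thus $\La$ contains both $G$ and $\G_x^0$, that is, $\La=\G_x$. By Proposition~\ref{prop:min}, $C^*_{\sigma_x}$ is simple.
\end{proof}

\begin{remark}\label{rem:gap}
Given $\La_1\leq\La_2\leq\G_x$, one direction of \cite[Proposition 2.2]{KS21} asserts that $\sigma_{x,\La_2}\prec\sigma_{x,\La_1}$ forces $\La_1$ to be co-amenable in $\La_2$. The ``only if'' part of \cite[Theorem 5.6]{KS21} depends on this through \cite[Lemma 5.5]{KS21}. The assertion fails in our example: Proposition~\ref{prop:min} gives $\sigma_x\prec\sigma_{x,\G_x^0}$, although $\G_x/\G_x^0$ is not amenable. Weak containment does produce a $\La_2$-invariant mean on $\G/\La_1$, but this mean may vanish on $\La_2/\La_1$. The same phenomenon was found by Monod and Popa \cite{MP} and by Pestov \cite{Pes}, who showed that co-amenability does not pass to intermediate subgroups.
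\end{remark}

\subsection*{A characterization of simplicity}
Allowing the mean to live near $x$, and not only over $x$, gives a necessary and sufficient condition.

\begin{theorem}\label{thm:char}
Let $X$ be a minimal locally compact $\G$-space and $x,z\in X$. Let $\La$ be a limit stabilizer at $z$, and define $p\colon\G/\La\to X$ by $p(k\La)=kz$. The following are equivalent:
\begin{enumerate}
\item[(i)] $C^*_{\sigma_x}$ is simple.
\item[(ii)] $\sigma_x\prec\sigma_{z,\La}$.
\item[(iii)] There is a $\G_x$-invariant mean $m$ on $\G/\La$ such that $m(p^{-1}(U))=1$ for every neighborhood $U$ of $x$.
\end{enumerate}
\end{theorem}

If $\G_z=\G_z^0$, that is, if $z\in\bigcap_{g}D_g$, then a constant net shows that we may take $\La=\G_z$. This gives the statement in the introduction. For countable $\G$, such points $z$ exist by Baire's theorem.

\begin{proof}
Write $\pi:=\la_{\G/\La}$ and $\rho:=\rho_z$, so that $\rho(f)$ is multiplication by $f\circ p$.

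(i)$\iff$(ii). By Proposition~\ref{prop:min}, $C^*_{\sigma_{z,\La}}$ is a non-zero simple quotient of $C^*_{\sigma_x}$. Both conditions say that the quotient map is injective.

(ii)$\implies$(iii). By (ii), $\omega_x$ defines a state on $C^*_{\sigma_{z,\La}}$. Extend it to a state $\varphi$ on $B(\ell^2(\G/\La))$, and let $m$ be the restriction of $\varphi$ to $\ell^\infty(\G/\La)$. Given $U$, take $f\in C_0(X)$ supported in $U$ with $0\leq f\leq1=f(x)$. Then $m(p^{-1}(U))\geq\varphi(\rho(f))=1$. Since $\varphi(1-\rho(f))=0$, the Cauchy--Schwarz inequality gives
\[
\varphi(\pi(g))=\varphi(\rho(f)\pi(g))=1\qquad(g\in\G_x).
\]
A state which takes the value $1$ on a unitary is invariant under conjugation by it. So $m$ is $\G_x$-invariant.

(iii)$\implies$(ii). Take $(\xi_i)$ as in \eqref{eq:day}. For $f\in C_0(X)$,
\[
\|\rho(f)\xi_i-f(x)\xi_i\|^2\longrightarrow m\bigl(|f\circ p-f(x)|^2\bigr)=0 .
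\]
If $g\in\G_x$, then $\langle\pi(g)\xi_i,\xi_i\rangle\to1$. If $g\notin\G_x$, choose a neighborhood $U$ of $x$ with $gU\cap U=\emptyset$. The norm of $\xi_i$ outside $p^{-1}(U)$ tends to zero, so $\langle\pi(g)\xi_i,\xi_i\rangle\to0$. Therefore $\langle\rho(f)\pi(g)\xi_i,\xi_i\rangle\to\omega_x(fu_g)$ for all $f$ and $g$, and Lemma~\ref{lem:std}(ii) applies.
\end{proof}

The hypothesis of the next result holds, with $U=X$, for topologically free actions and for real-analytic actions on connected manifolds.

\begin{corollary}\label{cor:qa}
Let $X$ be a minimal locally compact $\G$-space. Suppose that $x\in X$ has an open neighborhood $U$ such that $U\cap\interior X^g=\emptyset$ for all $g\in\G_x\setminus\G_x^0$. Then $C^*_{\sigma_x}$ is simple if and only if $\G_x/\G_x^0$ is amenable.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{thm:main}. For the other, take $z$, $\La$, $p$ and $m$ as in Theorem~\ref{thm:char}, and a net $y_i\to z$ defining $\La$. Suppose that $g\in\G_x$ fixes a coset $k\La\in p^{-1}(U)$. Then $k^{-1}gk\in\La$, so eventually $y_i\in\interior X^{k^{-1}gk}$. Hence eventually $ky_i\in U\cap\interior X^g$, and so $g\in\G_x^0$.

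Let $S:=\G_x\,p^{-1}(U)$, and choose a representative $s\in p^{-1}(U)$ of each $\G_x$-orbit in $S$. By the above, $gs\mapsto g\G_x^0$ is a well-defined equivariant map $S\to\G_x/\G_x^0$. Since $m(S)=1$, it pushes $m$ forward to an invariant mean on $\G_x/\G_x^0$.
\end{proof}

\begin{example}
Assuming Hausdorff germs, meaning that every $\interior X^\gamma$ is closed, does not restore the original statement. In the proof of Theorem~\ref{thm:counter}, let $G$ act on every $V_n$ by the rule used there for even $n$. As before, $\G_x=G\,\G_x^0$ and $\G_x/\G_x^0\simeq G$. The $\G$-orbits are the $L$-orbits.

Near a point $z\notin Lx$, each $\gamma\in\G$ agrees with a translation, so $\G_z=\G_z^0$. Each element of $\G_x\setminus\G_x^0$ now has $x$ as an isolated fixed point, and by conjugation the same holds at every point of $Lx$. Thus every point of $X^\gamma\setminus\interior X^\gamma$ is isolated in $X^\gamma$, and $\interior X^\gamma$ is closed.

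Fix $z\notin Lx$ and points $z_n\in\G z\cap V_n$. The orbits $Gz_n\subset V_n$ are finite. Any weak* cluster point of their uniform measures is a mean on $\G z$ which gives full mass to each neighborhood of $x$, and is invariant under $G$ and $\G_x^0$. By Theorem~\ref{thm:char}, $C^*_{\sigma_x}$ is simple.

This example is close in spirit to the exotic completions of isotropy group algebras of Christensen and Neshveyev \cite{CN1}, which Boldrini \cite{Bol} has shown to occur in minimal Hausdorff groupoids.
\end{example}

\section{Uniqueness of boundary maps}

Let $\X$ be $X$ if $X$ is compact, and its one-point compactification otherwise. Let $C(Z)$ be the $\G$-injective envelope of $C(\X)$ \cite{Ham}, and let $\fb\colon Z\to\X$ be the associated equivariant surjection. Following \cite{KS21}, put $\partial(\G,X):=\fb^{-1}(X)$. We need only the two defining properties of the envelope.
\begin{itemize}
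\item \emph{Injectivity.} Equivariant unital completely positive maps into $C(Z)$ extend equivariantly along unital inclusions of $\G$-$C^*$-algebras.
\item \emph{Essentiality.} Applied to restriction maps, it says that $\fb$ maps no proper closed invariant subset of $Z$ onto $\X$.
\end{itemize}
A \emph{$(\G,X)$-boundary map} on $C^*_{\pi\times\rho}$ is an equivariant completely positive contraction $\psi\colon C^*_{\pi\times\rho}\to C_0(\partial(\G,X))$ with $\psi(\rho(f))=f\circ\fb$ for all $f\in C_0(X)$. This identity makes $\psi$ a $C_0(X)$-bimodule map, by the multiplicative domain theorem \cite[Proposition 1.5.7]{BO}.

The proof below shortens that of \cite{KS21}, with Lemma~\ref{lem:cut} replacing the extension and support results used there. Countability is avoided by applying the covering argument of \cite[Lemma 3.2]{BKKO} over a compact subset of $X$.

\begin{lemma}\label{lem:dense}
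If $X$ is minimal and $D\subset X$ is open and dense, then $\fb^{-1}(D)$ is dense in $\partial(\G,X)$.
\end{lemma}
\begin{proof}
The orbit closure in $Z$ of a point of $\partial(\G,X)$ maps onto $\X$, so it equals $Z$. Hence the translates of any non-empty open set $V\subset\partial(\G,X)$ cover $\partial(\G,X)$. Take a compact set $K\subset X$ with non-empty interior. Finitely many translates of $V$ cover the compact set $\fb^{-1}(K)$, so finitely many translates of $\fb(V)$ cover $K$. Thus $\fb(V)$ is not contained in the nowhere dense set $X\setminus D$.
\end{proof}

\begin{theorem}\label{thm:uniq}
Let $X$ be a minimal locally compact $\G$-space, and let $(\pi,\rho)$ be a nondegenerate covariant representation on $\cH\neq0$ such that $\sigma:=\pi\times\rho$ is germinal. Then $C^*_\sigma$ has exactly one $(\G,X)$-boundary map $\psi$. It satisfies
\[
\psi(\rho(f)\pi(g))=(f\circ\fb)\cdot\one_{\overline{\fb^{-1}(\interior X^g)}}\qquad(f\in C_0(X),\ g\in\G).
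\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:std}(i), $\rho$ is injective, and hence so is its unital extension to $C(\X)$. Injectivity of $C(Z)$ gives an equivariant unital completely positive map $\Psi\colon B(\cH)\to C(Z)$ with $\Psi(\rho(f))=f\circ\fb$. Since $\Psi(\rho(f)\pi(g))=(f\circ\fb)\Psi(\pi(g))$ lies in $C_0(\partial(\G,X))$, the restriction of $\Psi$ to $C^*_\sigma$ is a boundary map.

Now let $\psi$ be any boundary map, $a:=fu_g$ and $z\in\fb^{-1}(D_g)$. Lemma~\ref{lem:cut}, applied at $y:=\fb(z)$, gives
\[
\psi(\sigma(a))(z)=\psi(\sigma(hah))(z)=\psi(\sigma(c))(z)=c(y)=f(y)\one_{\G_y}(g).
\]
By continuity, $\psi(\sigma(a))$ equals $f\circ\fb$ on the closure of $\fb^{-1}(\interior X^g)$, and vanishes on the closure of $\fb^{-1}(X\setminus X^g)$. These two closures cover $\partial(\G,X)$ by Lemma~\ref{lem:dense}. This proves the formula, and with it uniqueness.
\end{proof}

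\begin{thebibliography}{KKLRU}

\bibitem[AS]{AS} R.~J. Archbold and J.~S. Spielberg, \emph{Topologically free actions and ideals in discrete $C^*$-dynamical systems}, Proc. Edinburgh Math. Soc. \textbf{37} (1994), 119--124.

\bibitem[Bol]{Bol} P. Boldrini, \emph{A characterization of simplicity of reduced groupoid $C^*$-algebras}, arXiv:2609.21553.

\bibitem[BKKO]{BKKO} E. Breuillard, M. Kalantar, M. Kennedy and N. Ozawa, \emph{$C^*$-simplicity and the unique trace property for discrete groups}, Publ. Math. IH\'ES \textbf{126} (2017), 35--71.

\bibitem[BO]{BO} N.~P. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem[CN1]{CN1} J. Christensen and S. Neshveyev, \emph{(Non)exotic completions of the group algebras of isotropy groups}, arXiv:2012.11446.

\bibitem[CN2]{CN2} J. Christensen and S. Neshveyev, \emph{Isotropy fibers of ideals in groupoid $C^*$-algebras}, arXiv:2308.10768.

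\bibitem[FG]{FG} F. Flores and J. Gondek, \emph{Simplicity and pure infiniteness for $C^*$-algebras associated with stabilizers of boundary actions}, arXiv:2608.30127.

\bibitem[GW]{GW} E. Glasner and B. Weiss, \emph{Uniformly recurrent subgroups}, Contemp. Math. \textbf{631} (2015), 63--75.

\bibitem[Ham]{Ham} M. Hamana, \emph{Injective envelopes of $C^*$-dynamical systems}, T\^ohoku Math. J. \textbf{37} (1985), 463--487.

\bibitem[HLS]{HLS} N. Higson, V. Lafforgue and G. Skandalis, \emph{Counterexamples to the Baum--Connes conjecture}, Geom. Funct. Anal. \textbf{12} (2002), 330--354.

\bibitem[KS20]{KS20} M. Kalantar and E. Scarparo, \emph{Boundary maps, germs and quasi-regular representations}, arXiv:2010.02536.

\bibitem[KS21]{KS21} M. Kalantar and E. Scarparo, \emph{Boundary maps and covariant representations}, arXiv:2106.06382.

\bibitem[KKLRU]{KKLRU} M. Kennedy, S.-J. Kim, X. Li, S. Raum and D. Ursu, \emph{The ideal intersection property for essential groupoid $C^*$-algebras}, arXiv:2107.03980.

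\bibitem[KM]{KM} B.~K. Kwa\'sniewski and R. Meyer, \emph{Essential crossed products for inverse semigroup actions: simplicity and pure infiniteness}, Doc. Math. \textbf{26} (2021), 271--335.

\bibitem[MP]{MP} N. Monod and S. Popa, \emph{On co-amenability for groups and von Neumann algebras}, arXiv:math/0301348.

\bibitem[Pes]{Pes} V. Pestov, \emph{On some questions of Eymard and Bekka concerning amenability of homogeneous spaces and induced representations}, arXiv:math/0212380.

\end{thebibliography}

\end{document}
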